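\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathscr O}
\newcommand{\cK}{\mathscr K}
\newcommand{\cA}{\mathscr A}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\title{The abc conjecture and diophantine approximation on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vojta proved that his conjecture on rational points implies the abc
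conjecture, even when it is assumed only for varieties with a large
semiabelian group of symmetries. His proof resolves singular varieties of
unbounded dimension. We give a short proof that uses only
$\PP^1\times\PP^1$ blown up at finitely many points, with an action of
$\Gm$ and a divisor made of four smooth rational curves. For this family
of surfaces, Vojta's conjecture is in fact equivalent to the abc
conjecture.
\end{abstract}

\maketitle

This note is about deducing the following conjecture from an inequality
for rational points in which neither radicals nor discriminants appear.
We write $\rad(m)$ for the product of the distinct primes dividing $m$.

\begin{conj}[Masser--Oesterl\'e]\label{abc}
For each $\epsilon>0$ there is a constant $C$ such that
\[
  \max\{|a|,|b|,|c|\}\le C\,\rad(abc)^{1+\epsilon} \tag{0.1.1}
\]
whenever $a,b,c$ are nonzero coprime integers with sum zero.
\end{conj}

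The inequality in question is Vojta's; its notation is explained in
Section~1.

\begin{conjA}[{\cite[Conjecture 3.4.3]{Vo1}}]
Consider a smooth complete variety $X$ over a number field $k$, with
canonical sheaf $\cK_X$, a reduced normal crossings divisor $D$, and a big
line sheaf $\cA$. Fix $\epsilon>0$ and a finite set $S$ of places that
includes the archimedean ones. Then
\[
  m_S(D,P)+h_{\cK_X}(P)\le\epsilon\,h_{\cA}(P)+O(1)
\]
for all $P\in X(k)$ outside some proper Zariski-closed subset
$Z\supseteq\Supp D$.
\end{conjA}

The main theorem of \cite{Vo2} (Theorem 3.12 and Corollary 3.13 there)
says that Conjecture~\ref{abc} already follows from a special case.

\begin{conjB}[\cite{Vo2}]
Conjecture A is true for those pairs $(X,D)$ that carry a faithful action
of a semiabelian variety of dimension $\dim X-1$.
\end{conjB}

Vojta writes $a=x_1x_2^2\dotsm x_n^n$, and likewise $b$ and $c$, so that
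each triple gives a point on a singular hypersurface of dimension $2n-1$
in $(\PP^2)^n$. He then constructs an equivariant resolution, bounds its
logarithmic canonical sheaf from below, and shows that the exceptional
set can be taken invariant under the torus. The dimension tends to
infinity as the $\epsilon$ in (0.1.1) tends to zero.

We prove the same implication using only surfaces. The idea is to keep
one auxiliary coordinate, an integer $s$ such that
\[
  abc \mid s^n .
\]
There is such an $s$ of size at most $\rad(abc)\,|abc|^{1/n}$. The
divisibility makes $([a:b:c],s)$ an integral point on a blow-up of
$\PP^1\times\PP^1$, and for integral points on that surface Conjecture~B
says that $\max\{|a|,|b|,|c|\}\ll |s|^{1+\epsilon}$. To avoid the
exceptional set, we replace $s$ by a bounded multiple. No singular variety
occurs, and nothing needs to be known about the exceptional set.

Several ingredients come from earlier work. The plan of applying
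Conjecture~B to an auxiliary variety, at a cost of
$\lceil\ord_p(abc)/n\rceil\log p$ for each prime $p$, is Vojta's
\cite[\S3]{Vo2}; our least $s$ is, up to sign, the product of his $3n$
coordinates. Reading the Weil function of an exceptional divisor as a
greatest common divisor is the point of view of Silverman \cite{Si}.
The closest work on surfaces is that of Yasufuku \cite{Y}. The chain of
blow-ups that we perform on each of three fibers appears, for a single
line in $\PP^2$, in his Theorem~1. For certain other chains he shows that
Conjecture~A follows from the abc conjecture, and that it implies the abc
inequality for the triples $(a,1-a,1)$ in which $a$ is an $S$-unit
\cite[Theorems 2 and 3]{Y}. To our knowledge, the full abc conjecture has
not previously been deduced from Conjecture~A in any fixed dimension.

In December 2026, proofs of a statement containing both
Conjecture~\ref{abc} and Conjecture~A were announced by Alp\"oge and a
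collaborator, and by OpenAI \cite{O}; see the introduction of \cite{Le}.
Nothing below depends on them, or on any result of \cite{Vo2} or \cite{Y}.

Section~1 recalls the standard facts on heights that we use. Section~2
constructs the surfaces, and Section~3 proves the main theorem. Section~4
is not needed for that proof. It gives the converse, the extension to
number fields, and a variant with $D=0$.

\section{Notation and definitions}

Let $k$ be a number field, with the $\|\cdot\|_v$ normalized so that the
product formula holds without multiplicities. Heights are logarithmic and
relative to $k$. The height $h_{\mathscr L}$ attached to a line sheaf is
additive and functorial up to $O(1)$.

A divisor $D$ on a projective variety has a Weil function
$(\lambda_{D,v})_v$. It is unique up to a term that is bounded for every
$v$ and zero for almost all $v$, and it is additive and functorial in $D$.
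Put
\[
  m_S(D,P)=\sum_{v\in S}\lambda_{D,v}(P),\qquad
  N_S(D,P)=\sum_{v\notin S}\lambda_{D,v}(P).
\]
The sum of these two functions is $h_{\cO(D)}(P)+O(1)$. The inequality of
Conjecture~A is therefore equivalent to
\[
  h_{\cK_X(D)}(P)\le N_S(D,P)+\epsilon\,h_{\cA}(P)+O(1). \tag{1.1}
\]

We need one more standard property of Weil functions. If $G_1$ and $G_2$
are effective divisors with disjoint supports and $E$ is any divisor, then
\[
  \min\{\lambda_{G_1+E,v},\lambda_{G_2+E,v}\}
  \quad\text{is a Weil function for $E$.} \tag{1.2}
\]
All of this can be found in \cite[Chapters 4 and 10]{La}.

\section{A family of rational surfaces}

Let $L\cong\PP^1$ be the line $a+b+c=0$ in $\PP^2_{\QQ}$, and let
$Y=L\times\PP^1$. Points of $Y$ are written $(t,s)$ with $t=[a:b:c]$.
The group $\Gm$ acts on $Y$ by multiplying $s$, and it preserves the
divisors
\[
  F=\{abc=0\},\qquad B=\{s=0\},\qquad B_\infty=\{s=\infty\}.
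\]
Here $F$ consists of three disjoint fibers of $Y\to L$, each crossing $B$
and $B_\infty$ transversally. We use the nonnegative Weil functions
\[
  \lambda_{F,v}=\log\frac{\max\{\|a\|_v,\|b\|_v,\|c\|_v\}^3}{\|abc\|_v},
  \quad \lambda_{B,v}=\log^+\|1/s\|_v,
  \quad \lambda_{B_\infty,v}=\log^+\|s\|_v,
\]
where $\log^+=\max\{0,\log\}$. Their pull-backs are denoted by the same
symbols.

\begin{defn}\label{def}
Start with $X_0=Y$ and $F_0=F$. Given $\pi_i\colon X_i\to Y$ and
$F_i\subseteq X_i$, let $X_{i+1}$ be the blow-up of $X_i$ along
$F_i\cap\pi_i^*B$, and let $F_{i+1}$ be the strict transform of $F_i$.
For $n\ge1$ put
\[
  D_n=F_n+\pi_n^*B_\infty .
\]
\end{defn}

\begin{lemma}\label{blow}
For every $i\ge0$:
\begin{enumerate}
\item[(i)] $X_i$ is a smooth projective surface, and $\pi_i$ is an
isomorphism over $Y\setminus B$ that maps $F_i$ isomorphically onto $F$;
\item[(ii)] the action of $\Gm$ lifts to $X_i$ and preserves $F_i$;
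\item[(iii)] $\cK_{X_i}(F_i)\cong\pi_i^*\bigl(\cK_Y(F)\bigr)$; and
\item[(iv)] $\max\{0,\lambda_{F,v}-i\lambda_{B,v}\}$ is a Weil function
for $F_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $i=0$ is clear. Assume the lemma for $i$. By (i), the scheme
$F_i\cap\pi_i^*B$ is isomorphic to $F\cap B$, which consists of three
reduced points. So $F_i$ and $\pi_i^*B$ are smooth and transverse where
they meet, and $\sigma\colon X_{i+1}\to X_i$ is the ordinary blow-up of
these three points. This gives (i) for $i+1$, since blowing up points does
not change a smooth curve. By (ii) the center is invariant, which gives
(ii) for $i+1$.

Let $E$ be the sum of the three exceptional curves of $\sigma$, and let
$B'$ be the strict transform of $\pi_i^*B$. Then
\cite[V.3.3 and V.3.6]{H}
\[
  \cK_{X_{i+1}}\cong(\sigma^*\cK_{X_i})(E),\qquad
  \sigma^*F_i=F_{i+1}+E,\qquad
  \sigma^*\pi_i^*B=B'+E .
\]
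The first two formulas give (iii). By transversality, $F_{i+1}$ and $B'$
are disjoint. Hence (1.2) shows that
$\min\{\lambda_{F_i,v},\lambda_{B,v}\}$ is a Weil function for $E$, and so
\[
  \lambda_{F_i,v}-\min\{\lambda_{F_i,v},\lambda_{B,v}\}
  =\max\{0,\lambda_{F_i,v}-\lambda_{B,v}\}
\]
is one for $F_{i+1}$. Inserting (iv) for $i$ and using
$\lambda_{B,v}\ge0$ gives (iv) for $i+1$.
\end{proof}

\begin{cor}\label{pair}
The pair $(X_n,D_n)$ satisfies the hypotheses of Conjecture~B, and
$\cK_{X_n}(D_n)\cong\pi_n^*\cO(1,-1)$.
\end{cor}

\begin{proof}
Near $\pi_n^*B_\infty$ the pair is isomorphic to $(Y,F+B_\infty)$.
Elsewhere $D_n$ is the smooth curve $F_n$. Thus $D_n$ has normal
crossings. It is preserved by $\Gm$, which acts faithfully and has
dimension $\dim X_n-1$. Finally,
$\cK_Y(F+B_\infty)\cong\cO(-2+3,-2+1)$, and Lemma~\ref{blow}(iii) applies.
\end{proof}

When $abc\ne0$ and $s\ne0,\infty$, we identify $(t,s)$ with the unique
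point of $X_n$ above it. This point is not on $D_n$.

\section{The abc conjecture from Conjecture B on surfaces}

Here $k=\QQ$ and $S=\{\infty\}$, and we drop $S$ from the notation. A
\emph{triple} means three nonzero coprime integers $a,b,c$ with sum zero.
For a triple we write
\[
  t=[a:b:c],\qquad h(t)=\log\max\{|a|,|b|,|c|\},\qquad R=\rad(abc).
\]
Implied constants never depend on the triple or on $s$.

\begin{lemma}\label{choice}
Let $n\ge1$ and let $W\subsetneq Y$ be Zariski-closed. For all but
finitely many triples there is a positive integer $s$ such that
$(t,s)\notin W$, $abc\mid s^n$, and
\[
  n\log s\le 3h(t)+(n-1)\log R+O(1). \tag{3.1.1}
\]
\end{lemma}

\begin{proof}
Put
\[
  r=\prod_{p\mid abc}p^{\lceil\ord_p(abc)/n\rceil}.
\]
Since $e\le n\lceil e/n\rceil\le e+n-1$ for all integers $e$, we have
$abc\mid r^n$ and $r^n\le|abc|\,R^{n-1}$.

The set $W$ lies in the zero locus of a nonzero bihomogeneous form, say of
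degree $d$ in the second factor. Apart from finitely many $t$, each of
which comes from at most two triples, the fiber $\{t\}\times\PP^1$ then
meets $W$ in at most $d$ points. So one of $s=r,2r,\dots,(d+1)r$ has
$(t,s)\notin W$. It satisfies (3.1.1) because $\log|abc|\le3h(t)$.
\end{proof}

\begin{thm}\label{main}
Let $n\ge4$, and assume Conjecture~B for the surface $X_n$ and the divisor
$D_n$ over $\QQ$. Then \textup{(0.1.1)} is true for every
$\epsilon>2/(n-3)$.
\end{thm}

\begin{proof}
Fix a small $\delta>0$. The sheaf $\cA=\pi_n^*\cO(1,1)$ is big, since
$\pi_n$ is birational. By Corollary~\ref{pair} and (1.1), there is a
Zariski-closed $Z\subsetneq X_n$ such that all rational points
$P=(t,s)\notin Z$ satisfy
\[
  h(t)-h(s)\le N(D_n,P)+\delta\bigl(h(t)+h(s)\bigr)+O(1). \tag{3.2.1}
\]

Given a triple, choose $s$ by Lemma~\ref{choice} with $W=\pi_n(Z)$. The
finitely many excluded triples affect only the constant in (0.1.1). As $s$
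is a positive integer, $h(s)=\log s$ and $\lambda_{B_\infty,p}(P)=0$ for
every prime $p$. As $abc\mid s^n$, Lemma~\ref{blow}(iv) gives
\[
  \lambda_{F_n,p}(P)=\max\{0,\ord_p(abc)-n\ord_p(s)\}\log p=0
\]
for every prime $p$. Thus $N(D_n,P)=O(1)$, and (3.2.1) becomes
\[
  (1-\delta)h(t)\le(1+\delta)\log s+O(1).
\]
Multiplying by $n$ and applying (3.1.1), we obtain
\[
  \bigl(n(1-\delta)-3(1+\delta)\bigr)h(t)
  \le(1+\delta)(n-1)\log R+O(1).
\]
As $\delta\to0$, the coefficient of $\log R$ divided by that of $h(t)$
tends to $(n-1)/(n-3)=1+2/(n-3)$. So a small enough $\delta$ gives
$h(t)\le(1+\epsilon)\log R+O(1)$.
\end{proof}

Letting $n$ grow gives Vojta's theorem, under a weaker hypothesis.

\begin{cor}\label{maincor}
Conjecture~B implies the abc conjecture. It is enough to assume it over
$\QQ$, for rational surfaces with an action of $\Gm$.
\end{cor}

\begin{remk}
The quantitative form \cite[Theorem 3.12]{Vo2} assumes Conjecture~B for
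one pair of dimension $2n-1$, and concludes that
$\log R\ge(1-\epsilon)h(t)-O(1)$ for $\epsilon>3/n$. This is trivial when
$n\le3$. For $n\ge4$, Theorem~\ref{main} replaces that pair by
$(X_n,D_n)$ and gives the same inequality in the larger range
$\epsilon>2/(n-1)$.
\end{remk}

\section{Complements}

We first show that nothing is lost in passing to the surfaces $X_n$.
Compare \cite[Theorem 3]{Y}.

\begin{prop}
The abc conjecture is equivalent to Conjecture~B over $\QQ$ for the pairs
$(X_n,D_n)$, $n\ge1$.
\end{prop}

\begin{proof}
One direction is Theorem~\ref{main}. For the other, fix $n$ and $S$, and
let $P=(t,s)$, where $t$ comes from a triple and $s\in\QQ^\times$. Let
$p\mid abc$. If $\ord_p(s)>0$ then $\lambda_{B,p}(P)\ge\log p$. Otherwise
$\lambda_{F_n,p}(P)\ge\log p$, by Lemma~\ref{blow}(iv). Summing over
$p\notin S$ gives
\[
  \log R\le h(s)+N_S(D_n,P)+O(1).
\]
By the abc conjecture, for every $\delta>0$ we therefore have
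\[
  h_{\cK_{X_n}(D_n)}(P)=h(t)-h(s)+O(1)\le N_S(D_n,P)+\delta\,h(t)+O(1).
\]
If $\cA$ is big, then $\cA^{\otimes m}\otimes\pi_n^*\cO(-1,0)$ has a
nonzero section for some $m\ge1$, by Kodaira's lemma. Away from the zeroes
of this section, $h(t)\le m\,h_{\cA}(P)+O(1)$. Taking $\delta=\epsilon/m$
gives (1.1).
\end{proof}

Next, the proof works over any number field $k$. For $t\in L(k)$ with
$abc\ne0$, write
$\lambda_{F,\mathfrak p}(t)=e_{\mathfrak p}\log\mathrm N\mathfrak p$ for
each prime $\mathfrak p$ of $k$, and let $N^{(1)}(t)$ be the sum of
$\log\mathrm N\mathfrak p$ over the primes with $e_{\mathfrak p}>0$.

\begin{prop}
Let $n\ge4$ and assume Conjecture~B for $(X_n,D_n)$ over $k$. Then
$h(t)\le(1+\epsilon)N^{(1)}(t)+O(1)$ for every $\epsilon>2/(n-3)$.
\end{prop}

\begin{proof}
Let $S$ be the set of archimedean places, and put
$\mathfrak a=\prod\mathfrak p^{\lceil e_{\mathfrak p}/n\rceil}$. The
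$\lambda_{F,v}(t)$ are nonnegative and have sum $3h(t)$, so
\[
  n\log\mathrm N\mathfrak a\le3h(t)+(n-1)N^{(1)}(t).
\]
By Minkowski's convex body theorem, $\mathfrak a$ contains a nonzero $r$
whose conjugates are all $O\bigl((\mathrm N\mathfrak a)^{1/[k:\QQ]}\bigr)$.
Then $h(r)\le\log\mathrm N\mathfrak a+O(1)$. Choose $s$ among
$r,2r,\dots,(d+1)r$ as in Lemma~\ref{choice}. Since $s\in\mathfrak a$,
Lemma~\ref{blow}(iv) gives $N_S(D_n,(t,s))=O(1)$. The proof of
Theorem~\ref{main} now applies, with $h(s)$ in place of $\log s$ and
$N^{(1)}(t)$ in place of $\log R$.
\end{proof}

Finally, consider $D=0$. From this case of Conjecture~B on a rational
threefold, Vojta obtains (0.1.1) with exponent $24+\epsilon$
\cite[Proposition 7.2]{Vo2}. A single surface gives $12+\epsilon$, and a
family of surfaces gives $2+\epsilon$.

\begin{prop}
For each $n\ge7$ there is a smooth projective rational surface $X'_n$ with
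a faithful action of $\Gm$, such that Conjecture~B for $(X'_n,0)$ over
$\QQ$ implies $\max\{|a|,|b|,|c|\}\ll R^\kappa$ for every
$\kappa>2(n-1)/(n-6)$.
\end{prop}

\begin{proof}
Carry out Definition~\ref{def} with $B+B_\infty$ in place of $B$, and call
the result $\pi'_n\colon X'_n\to Y$, with strict transform $F'_n$.
Lemma~\ref{blow} holds with the same proof, six points being blown up at
each step. So $\cK_{X'_n}(F'_n)\cong\pi_n'^{\,*}\cO(1,-2)$, and $F'_n$ has
the Weil function
$\max\bigl\{0,\lambda_{F,v}-n\,\bigl|\log\|s\|_v\bigr|\bigr\}$.

Let $P=(t,s)$, where $s$ is a positive integer with $abc\mid s^n$. This
Weil function vanishes at $P$ for all finite places. Since $a+b+c=0$, we
have $\log|abc|\ge2h(t)-\log2$. At the real place, therefore,
\[
  \lambda_{F,\infty}(P)-n\log s\le3h(t)-2\log|abc|\le\log4 .
\]
Hence $h_{\cO(F'_n)}(P)=O(1)$, and
$h_{\cK_{X'_n}}(P)=h(t)-2\log s+O(1)$. Outside the exceptional set,
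Conjecture~B with $\cA=\pi_n'^{\,*}\cO(1,1)$ gives
$(1-\delta)h(t)\le(2+\delta)\log s+O(1)$. Choosing $s$ by
Lemma~\ref{choice}, we obtain
\[
  \bigl(n(1-\delta)-3(2+\delta)\bigr)h(t)\le(2+\delta)(n-1)\log R+O(1),
\]
and it remains to take $\delta$ small.
\end{proof}

\end{document}
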